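# The exact range of Luecking's embedding theorem on homogeneous Siegel domains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Calzi and Peloso characterized the embeddings with loss $A^{p,q}_s(D)\subset L^u(\mu)$ on a homogeneous Siegel domain $D$ by Luecking's condition on the masses of Bergman balls, assuming an atomic synthesis property. We replace that assumption by an explicit inequality between the parameters. For $q<\infty$, outside one mixed-norm regime, the resulting range is exact, endpoints included. For ordinary weighted Bergman spaces the answer is complete. For example, on an irreducible bounded symmetric domain of rank $r$ and root multiplicity $a$, Luecking's theorem for $A^p_\alpha$ holds if and only if $(p-4)(r-1)a<4(\alpha+1)$.

## 1. Introduction

Let
$$D=\{(\zeta,\eta)\in E\times F_{\mathbb C}:\ \rho(\zeta,\eta):=\operatorname{Im}\eta-\Phi(\zeta,\zeta)\in\Omega\}$$
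be a homogeneous Siegel domain over a cone $\Omega$ of rank $r$. We follow [CP2] for the power functions $\Delta^s$ ($s\in\mathbb R^r$), the structure vectors $m,m',b$ and $d=-(\mathbf 1+m/2+m'/2)$, and the invariant measure $d\nu_\Omega=\Delta^d\,dh$. Put $\omega=-(b+d)$. The symbol $\succ$ means strict inequality in every coordinate.

For $x=(\zeta,y)$ in the boundary group $\mathcal N=E\times F$ and $h\in\Omega$, write $[x,h]=(\zeta,y+i\Phi(\zeta,\zeta)+ih)$ and $f_h(x)=f([x,h])$. The space $A^{p,q}_s$ consists of the holomorphic functions with
$$\|f\|_{p,q,s}=\big\|\,\Delta^s(h)\|f_h\|_{L^p(\mathcal N)}\big\|_{L^q(\nu_\Omega)}<\infty .$$
Throughout, $0<p,q\le\infty$, $0<u<\infty$ and $s\succ m/(2q)$. For $q<\infty$, the last condition just says that $A^{p,q}_s\ne\{0\}$.

For a positive Radon measure $\mu$ on $D$, let $M\mu(z)=\mu(B(z,1))$, where $B(z,R)$ is the Bergman ball. Define
$$\mathcal C(\mu)=\sup\Big\{\int|f|^u d\mu:\ f\in A^{p,q}_s,\ \|f\|_{p,q,s}\le1\Big\},\qquad \mathcal G(\mu)=\|M\mu\|_{p^*,q^*,s^*},$$
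where $1/p^*=(1-u/p)_+$, $1/q^*=(1-u/q)_+$ and $s^*=-\max(1,u/p)\,\omega-us$.

Finiteness of $\mathcal G(\mu)$ always implies finiteness of $\mathcal C(\mu)$ [CP2, Proposition 5.2]. We say that **Luecking's criterion holds** for $(p,q,s,u)$ if the converse is true for every $\mu$.

### Previous results

Luecking [L] proved the criterion for Bergman spaces of the disc, using Khintchine's inequality. Nana and Sehba [NS] treated tubes over symmetric cones with $p=q$. For $u<p$ they assumed that a Bergman projection is bounded.

The most general result I know is that of Calzi and Peloso [CP2, Theorems 5.4 and 5.5]. The criterion holds if $p,q\le u$. It holds for all $u$ under their property (L), which asserts that atomic synthesis is bounded from $\ell^{p,q}_0$ to $A^{p,q}_s$.

Property (L) is tied to the boundedness of Bergman projections [CP3], whose exact range is not known in general. For unweighted $A^p$, put $m_*=\max_j m'_j$. Then [CP2, Propositions 4.9 and 4.10] give (L) for $p<3+2/m_*$. On tubes over light cones, decoupling [BD] extends this to $p<3+4/m_*$, which is the exact upper limit for the Bergman projection (see [BN]).

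### New results

For $0<\theta\le\infty$, consider the condition
$$s\succ\frac{m}{2q}+\frac12\Big(\frac1\theta-\frac1q\Big)_+m'. \tag{$H_\theta$}$$

**Theorem 1.** Let $D$ be any homogeneous Siegel domain.

**(a)** If $q\le u$, or if $(H_{\min(2,p)})$ holds, then Luecking's criterion holds.

**(b)** Let $u<q<\infty$, and suppose that Luecking's criterion holds. Then $(H_p)$ holds. If also $u<p$, then $(H_{\min(2,p)})$ holds.

**(c)** Whenever the criterion holds, $\mathcal C(\mu)\asymp\mathcal G(\mu)$. The embedding is then compact if and only if $\mathcal G(\mu|_{D\setminus B(o,R)})\to0$ as $R\to\infty$, where $o\in D$ is fixed.

Thus, for $q<\infty$ and outside the regime $2<p\le u<q$, the criterion holds **if and only if** $q\le u$ or $(H_{\min(2,p)})$ holds. Part (b), with $u$ small, also shows that (L) implies $(H_{\min(2,p)})$ when $q<\infty$. So for these $q$, part (a) covers every case of [CP2, Theorem 5.5].

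The exceptional regime is empty when $p=q$.

**Corollary 2.** Let $0<u<p<\infty$. Given a weighted volume $v$, consider the statement that, for every $\mu$,
$$A^p(v)\hookrightarrow L^u(\mu)\iff \frac{\mu(B(\cdot,1))}{v(B(\cdot,1))}\in L^{p/(p-u)}(v). \tag{$*$}$$

1. On $D$, let $dv=\Delta^\alpha(\rho(z))\,dz$ with $\alpha\in\mathbb R^r$ and $A^p(v)\neq\{0\}$. Then $(*)$ holds if and only if $(p-4)m_j'<4(\alpha_j+1)$ for all $j$.
2. On an irreducible bounded symmetric domain with rank $r$, root multiplicity $a$ and Jordan determinant $\mathrm h$, let $dv=\mathrm h(z,z)^\alpha dz$ with $\alpha>-1$. Then $(*)$ holds if and only if $(p-4)(r-1)a<4(\alpha+1)$.

For unweighted spaces the exact range is therefore $p<4+4/m_*$. On the Siegel upper half-space of degree two, the previous range was $p<7$. In fact $(*)$ is true for $p<8$ and false for every $p\ge8$.

I do not determine the exact threshold when $q=\infty$, or when $2<p\le u<q<\infty$. In the latter case $(H_2)$ is sufficient and $(H_p)$ is necessary.

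**Method.** Part (a) keeps Luecking's random test functions, but estimates them by a square function instead of by atomic synthesis. For (b), the main step turns the criterion into a Laplace transform that is invariant under a unipotent group, and then shows that such a function must grow at a definite rate. Inequalities of the form $(H_\theta)$ also occur as necessary conditions for boundedness of Bergman projections [BBGR].

## 2. Preliminaries

Let $T_+$ be the triangular group acting simply transitively on $\Omega$. Let $e\in\Omega$ be the base point, and take $o=[0,e]$. Put
$$K^\beta\big((\zeta,\eta),(\zeta',\eta')\big)=\Delta^{-\beta}\Big(\frac{\eta-\overline{\eta'}}{2i}-\Phi(\zeta,\zeta')\Big),\qquad g=\omega-d .$$
These kernels have no zeros, and $K^\beta(z,z)=\Delta^{-\beta}(\rho(z))$. The Bergman kernel is a constant multiple of $K^g$. The invariant measure on $D$ is
$$d\nu_D=\Delta^{-g}(\rho(z))\,dz=\Delta^{-\omega}(h)\,dx\,d\nu_\Omega(h).$$

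We use the following standard facts.

**(F1)** [CP1, §2.5; CP2, Lemma 4.11] For $x\in\mathcal N$ and $t\in T_+$, there is an affine automorphism $\phi$ of $D$ with $\phi(o)=[x,t\cdot e]$, $\rho\circ\phi=t\cdot\rho$, and
$$\|(f\circ\phi)_h\|_p=\Delta^{-\omega/p}(t\cdot e)\|f_{t\cdot h}\|_p.$$
The group $\mathcal N$ acts isometrically by $x\cdot[x',h]=[xx',h]$. The quotient metric $d_\Omega$ on $\Omega$ is $T_+$-invariant, and $\rho(B(z,R))=B_\Omega(\rho(z),R)$. Closed balls are compact.

**(F2)** (Korányi's lemma [CP1, Theorem 2.47].) The symmetric function $|K^\beta(z,w)|$ changes by at most a bounded factor when $z$ or $w$ moves a bounded distance. Consequently, the same is true of $\Delta^\beta(h)$ and $\Delta^\beta(h+h')$ when $h$ moves a bounded distance.

**(F3)** [CP1, Lemma 2.39] If $\beta\succ\omega+m'/2$, then
$$\int_{\mathcal N}|K^\beta([x,h],w)|\,dx=C\Delta^{\omega-\beta}(h+\rho(w)).$$

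**(F4)** If $\gamma\succ m/2$ and $\beta-\gamma\succ m'/2$, then
$$\int_\Omega\Delta^{-\beta}(h+h')\Delta^\gamma(h')\,d\nu_\Omega(h')=C\Delta^{\gamma-\beta}(h).$$
This follows from Gindikin's Laplace transform formulas [CP1, Proposition 2.19] and Tonelli's theorem.

**(F5)** [CP1, Corollary 3.3] If $f\in A^{p,q}_s$ and $h,h'\in\Omega$, then $\|f_{h+h'}\|_p\le\|f_h\|_p$.

**(F6)** [CP1, Lemma 2.55, Proposition 2.56; CP2, Lemma 5.1] There are points $z_i$, indexed by $I=\bigsqcup_k I_k$, with $\rho(z_i)=h_k$ for $i\in I_k$, such that:

- the balls $B(z_i,1/4)$ are disjoint, and so are the balls $B_\Omega(h_k,1/4)$;
- the balls $B_i=B(z_i,1)$ cover $D$ with bounded overlap.

Write $\|\lambda\|_{p,q}=\big\|(\|\lambda|_{I_k}\|_{\ell^p})_k\big\|_{\ell^q}$ and
$$\mu_i=\Delta^{-u(s+\omega/p)}(\rho(z_i))\,\mu(B_i).$$
Then $\mathcal G(\mu)<\infty$ if and only if $\|(\mu_i)\|_{p^*,q^*}<\infty$.

### Proof of Theorem 1(c)

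Both $\mathcal C$ and $\mathcal G$ are monotone, positively homogeneous and countably subadditive. Each also controls the mass of any fixed compact set. For $\mathcal C$, this follows by testing with $K^\beta(\cdot,o)$ for large $\beta$.

Hence, if finiteness of one functional implies finiteness of the other, there is an inequality between them. Otherwise we could sum measures on which the first is at most $2^{-n}$ and the second is at least $n$. Thus $\mathcal C\lesssim\mathcal G$ always, and $\mathcal G\lesssim\mathcal C$ when the criterion holds.

Bounded subsets of $A^{p,q}_s$ are normal families, and relatively compact subsets of $L^u(\mu)$ have uniformly small tails. So the embedding is compact exactly when $\mathcal C(\mu|_{D\setminus B(o,R)})\to0$. This proves (c). ∎

## 3. Proof of Theorem 1(a)

Put $\theta=\min(2,p)$. For finitely supported $\lambda=(\lambda_i)$, define
$$a_i^{s,\beta}=\Delta^{\beta-s-\omega/p}(\rho(z_i))\,K^\beta(\cdot,z_i),\qquad S^{s,\beta}\lambda=\Big(\sum_i|\lambda_ia_i^{s,\beta}|^2\Big)^{1/2}.$$

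**Lemma 3.** Let all coordinates of $\beta$ be sufficiently large. If $(H_\theta)$ holds, then
$$\|S^{s,\beta}\lambda\|_{p,q,s}\lesssim\|\lambda\|_{p,q}.$$
If $q<\infty$ and $\lambda$ is supported in one $I_k$, this holds without $(H_\theta)$, uniformly in $k$.

*Proof.* Let $S_k=S^{s,\beta}(\lambda|_{I_k})$, $c_k=\|\lambda|_{I_k}\|_{\ell^p}$ and $\alpha=\beta-\omega/\theta$. We claim that
$$\|(S_k)_h\|_p\lesssim c_k\,\Delta^{-\alpha}(h+h_k)\,\Delta^{\alpha-s}(h_k). \tag{1}$$
For $p\le2$, this follows from $S_k^p\le\sum_{i\in I_k}|\lambda_ia_i^{s,\beta}|^p$ and (F3).

For $p>2$, consider the map
$$(\tau_i)_{i\in I_k}\longmapsto\sum_{i\in I_k}\tau_i\,|K^{2\beta}([\cdot,h],z_i)|.$$
By (F3), its norm from $\ell^1$ to $L^1$ is $\lesssim\Delta^{-2\alpha}(h+h_k)$. By (F2), the disjointness of the small balls, and (F3),
$$\sum_{i\in I_k}|K^{2\beta}([x,h],z_i)|\lesssim\int_{\rho^{-1}(B_\Omega(h_k,1/4))}|K^{2\beta}([x,h],w)|\,d\nu_D(w)\lesssim\Delta^{-\omega}(h_k)\Delta^{-2\alpha}(h+h_k).$$
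By interpolation, its norm from $\ell^{p/2}$ to $L^{p/2}$ is $\lesssim\Delta^{-(1-2/p)\omega}(h_k)\Delta^{-2\alpha}(h+h_k)$. Taking $\tau_i=|\lambda_i|^2$ gives (1).

Now put $Q=q/\theta$ and
$$T(h,h')=\big(\Delta^s(h)\Delta^{-\alpha}(h+h')\Delta^{\alpha-s}(h')\big)^\theta .$$
Since $\|(S^{s,\beta}\lambda)_h\|_p^\theta\le\sum_k\|(S_k)_h\|_p^\theta$, estimate (1) gives
$$\|S^{s,\beta}\lambda\|_{p,q,s}^\theta\lesssim\Big\|\sum_kc_k^\theta\,T(\cdot,h_k)\Big\|_{L^Q(\nu_\Omega)}.$$
If $q<\infty$, then $\int T(h,h_k)^Qd\nu_\Omega(h)$ is a finite constant, by (F4) and $qs\succ m/2$. This settles the case of a single $I_k$, and also the case $Q\le1$.

Let $Q>1$. By (F2), $T(h,h_k)$ is comparable to the average of $T(h,\cdot)$ on $B_\Omega(h_k,1/4)$. It therefore suffices to show that the kernel $T$ defines a bounded operator on $L^Q(\nu_\Omega)$. Condition $(H_\theta)$ reads
$$\theta s\succ \frac{m}{2Q}+\frac{m'}{2Q'}.$$
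If $Q=\infty$, then $\int T(h,h')\,d\nu_\Omega(h')$ is a finite constant by (F4), which suffices. Otherwise, choose $\gamma$ with
$$(m/2-\theta s)/Q\prec\gamma\prec(\theta s-m'/2)/Q'.$$
For large $\alpha$, (F4) gives
$$\int T(h,h')\Delta^{Q'\gamma}(h')\,d\nu_\Omega(h')=C\Delta^{Q'\gamma}(h),\qquad \int T(h,h')\Delta^{Q\gamma}(h)\,d\nu_\Omega(h)=C'\Delta^{Q\gamma}(h').$$
Schur's test finishes the proof. ∎

Next we construct the test functions. To include infinite exponents, we use Gaussian coefficients conditioned on a convex set. This is in the spirit of Gluskin's use of Šidák's lemma [G]. We need Royen's Gaussian correlation inequality [R]: if $\mathbb P$ is a standard Gaussian measure and $\mathcal K,\mathcal S$ are closed, convex and symmetric about $0$, then $\mathbb P(\mathcal K\cap\mathcal S)\ge\mathbb P(\mathcal K)\mathbb P(\mathcal S)$.

Let
$$\kappa(z,w)=|K^g(z,w)|\,\Delta^{g/2}(\rho(z))\,\Delta^{g/2}(\rho(w))\in(0,1].$$
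By (F2) and the reproducing property,
$$\sum_{l\in I}\kappa(z_l,w)^2\lesssim\int_D\kappa(z,w)^2d\nu_D(z)=C. \tag{2}$$

**Lemma 4.** Fix $\delta>0$ and $\beta$. Let $J\subset I$ be finite. For $i\in J$, let $\varphi_i$ be a nonzero multiple of $K^\beta(\cdot,z_i)$. There is a random linear combination $f$ of the $\varphi_i$ such that, for all $z\in D$,
$$|f(z)|^2\lesssim\sum_{i\in J}\kappa(z,z_i)^{-4\delta}|\varphi_i(z)|^2\quad\text{surely},\qquad \mathbb E|f(z)|^u\gtrsim\max_{i\in J}|\varphi_i(z)|^u .$$
The constants depend only on $D,\beta,\delta,u$.

*Proof.* For $l\in I$, let $\|\cdot\|_l$ be the norm of $L^2(B(z_l,2),\nu_D)$. For $n\ge1$, put
$$J_{l,n}=\{i\in J:2^{-n}<\kappa(z_l,z_i)\le2^{1-n}\},\qquad \sigma_{l,n}^2=\sum_{i\in J_{l,n}}\|\varphi_i\|_l^2 .$$
Define seminorms on $\mathbb R^J$ by
$$N_{l,n}(t)=\sigma_{l,n}^{-1}\Big\|\sum_{i\in J_{l,n}}t_i\varphi_i\Big\|_l,$$
with $N_{l,n}=0$ if $J_{l,n}$ is empty. Each $N_{l,n}^2$ is a nonnegative quadratic form of trace at most $1$. In particular, $N_{l,n}(t)\le|t|$.

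Let $\mathbb P$ be the standard Gaussian measure on $\mathbb R^J$. Diagonalizing and using Jensen's inequality gives $\int \exp(N_{l,n}^2/4)\,d\mathbb P\le\sqrt2$. Hence
$$\mathbb P(N_{l,n}>An)\le\sqrt2\,\exp(-A^2n^2/4).$$
By (2), for fixed $i$ and $n$ there are at most $C4^n$ indices $l$ with $i\in J_{l,n}$. Also $\mathbb P(|t_i|\le1)>2/3$. So we can fix $A\ge1$, depending only on $D$, such that each set
$$\mathcal S_i=\{t:\ |t_i|\le1,\ \ N_{l,n}(t)\le An\text{ whenever }i\in J_{l,n}\}$$
has measure at least $1/2$.

The set
$$\mathcal K=\{t:\ N_{l,n}(t)\le2An\text{ for all }l,n\}$$
is closed, convex and symmetric, and it contains the unit ball. Let $f=f^t=\sum_it_i\varphi_i$, where $t$ has law $\mathbb P$ conditioned on $\mathcal K$.

*Upper bound.* Let $t\in\mathcal K$ and $z\in B_l$. The submean inequality and Cauchy–Schwarz give
$$|f^t(z)|\lesssim\|f^t\|_l\le2A\sum_nn\,\sigma_{l,n}\lesssim\Big(\sum_n2^{4\delta n}\sigma_{l,n}^2\Big)^{1/2}.$$
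By (F2), $\|\varphi_i\|_l\asymp|\varphi_i(z)|$, and $\kappa(z,z_i)\asymp2^{-n}$ for $i\in J_{l,n}$. This proves the upper bound.

*Lower bound.* Fix $i\in J$, and let $\mathbf e_i$ be the corresponding coordinate vector. Royen's inequality gives $\mathbb P(\mathcal K\cap\mathcal S_i)\ge\mathbb P(\mathcal K)/2$.

Let $t\in\mathcal K\cap\mathcal S_i$. Adding $\mathbf e_i$ changes only the seminorms with $i\in J_{l,n}$, and increases each by at most $1$. Thus $t+\mathbf e_i\in\mathcal K$. The Gaussian density at $t+\mathbf e_i$ is at least $\exp(-3/2)>1/5$ times the density at $t$. Since $f^{t+\mathbf e_i}-f^t=\varphi_i$,
$$6\int_{\mathcal K}|f^t(z)|^ud\mathbb P\ \ge\int_{\mathcal K\cap\mathcal S_i}\big(|f^t(z)|^u+|f^{t+\mathbf e_i}(z)|^u\big)d\mathbb P\ \ge\ \frac{\mathbb P(\mathcal K)}2\Big(\frac{|\varphi_i(z)|}2\Big)^u .$$
Divide by $\mathbb P(\mathcal K)$. ∎

**Completion of the proof.** Assume $(H_\theta)$ and $\mathcal C(\mu)<\infty$. Choose $\delta>0$ so small that $s_0=s-\delta g$ still satisfies $(H_\theta)$. Choose $\beta_0$ as in Lemma 3 for $s_0$, and put $\beta=\beta_0+2\delta g$. The definitions give
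$$\kappa(z,z_i)^{-2\delta}|a_i^{s,\beta}(z)|=\Delta^{-\delta g}(\rho(z))\,|a_i^{s_0,\beta_0}(z)| .$$

For finitely supported $\lambda$, apply Lemma 4 to $\varphi_i=\lambda_ia_i^{s,\beta}$, $i\in\operatorname{supp}\lambda$. Then, surely,
$$\|f\|_{p,q,s}\lesssim\|S^{s_0,\beta_0}\lambda\|_{p,q,s_0}\lesssim\|\lambda\|_{p,q}.$$
On $B_i$ we have $|a_i^{s,\beta}|\asymp\Delta^{-s-\omega/p}(\rho(z_i))$. Bounded overlap therefore gives
$$\sum_i|\lambda_i|^u\mu_i\lesssim\int\max_i|\varphi_i|^ud\mu\lesssim\mathbb E\int|f|^ud\mu\lesssim\mathcal C(\mu)\|\lambda\|_{p,q}^u .$$
The supremum of the left side over $\|\lambda\|_{p,q}\le1$ is $\|(\mu_i)\|_{p^*,q^*}$. Hence $\mathcal G(\mu)<\infty$ by (F6).

If $q\le u$, then $q^*=\infty$, and the same supremum is obtained from sequences supported in a single $I_k$. We then need only $s_0\succ m/(2q)$ and the second assertion of Lemma 3. ∎

## 4. Invariant Laplace transforms

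We use Vinberg's description of $\Omega$ (see [CP2, §3.1]). The space $F$ is the Hermitian part of a $T$-algebra $\bigoplus_{j,k}A_{jk}$ with $A_{jj}=\mathbb Re_j$. We may take $e=\sum e_j$. The group $T_+$ consists of the upper triangular elements with positive diagonal. It acts linearly on $F$, with $t\cdot e=tt^*$. The formula $|v|^2=\operatorname{Tr}(vv^*)$ defines a Euclidean norm, and the functional $\operatorname{Tr}$ lies in the open dual cone $\Omega'$.

Put $W_j=\bigoplus_{k<j}A_{kj}$, which has dimension $m_j'$, and put $V_j=\mathbb Re_j\oplus W_j$. If $t$ has columns $v_j\in V_j$, then $tt^*=\sum_jv_jv_j^*$. Taking limits shows that $vv^*\in\overline\Omega$ for all $v\in V_j$.

Let $N=\{e+\sum_jw_j:\ w_j\in W_j\}$ be the unipotent subgroup of $T_+$. Lebesgue measure $dn$ is a two-sided Haar measure on $N$. For $a\in(0,\infty)^r$, put
$$h(a)=\sum_j a_je_j,\qquad a^\sigma=\prod_j a_j^{\sigma_j},\qquad d^\times a=\prod_j \frac{da_j}{a_j}.$$
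Every point of $\Omega$ is uniquely of the form
$$n\cdot h(a)=\sum_ja_j(e_j+w_j)(e_j+w_j)^*. \tag{3}$$
In these coordinates, $\Delta^\sigma(n\cdot h(a))=a^\sigma$ and
$$d\nu_\Omega=C\,a^{(m'-m)/2}\,dn\,d^\times a. \tag{4}$$
Indeed, $\nu_\Omega$ corresponds to left Haar measure on $T_+$, and conjugation by $\sum\sqrt{a_j}\,e_j$ multiplies $A_{jk}$ by $(a_j/a_k)^{1/2}$.

Let $\mathcal L$ be the class of functions on $\Omega$ that are everywhere finite and have the form
$$\psi(h)=\int\exp(-\langle\xi,h\rangle)\,d\tau(\xi),$$
with $\tau$ a positive measure on $\overline{\Omega'}$. The next lemma is related to Gindikin's classification of positive Riesz distributions (see [I]). We prove it directly.

**Lemma 5.** Let $\psi\in\mathcal L$ be nonzero and $N$-invariant. Suppose that
$$\int\big(a^\sigma\psi(h(a))\big)^Qd^\times a<\infty \tag{5}$$
for some $\sigma\in\mathbb R^r$ and $0<Q<\infty$. Then $\sigma\succ m'/2$.

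*Proof.* By uniqueness of Laplace transforms, $\tau$ is invariant under the transposed action $\xi\mapsto\xi\cdot n$ of $N$.

For $\xi\in\overline{\Omega'}$, write $\xi[v]=\langle\xi,vv^*\rangle$. This is a nonnegative quadratic form on each $V_j$. Put
$$c_j(\xi)=\inf_{w\in W_j}\xi[e_j+w]=\inf_{n\in N}\langle\xi,n\cdot e_j\rangle ,$$
where the equality follows from (3). The functions $c_j$ are Borel and $N$-invariant. Let $X_0=\overline{\Omega'}$ and $X_j=\{\xi:\ c_1(\xi),\dots,c_j(\xi)>0\}$.

*Step 1: if $\xi\in X_{j-1}$, then $\xi[\cdot]$ is positive definite on $W_j$.*

We use induction on $j$. The case $j=1$ is trivial, since $W_1=0$. For $k<j$, the induction hypothesis and $c_k(\xi)>0$ show that $\xi[\cdot]$ is positive definite on $V_k$. So there is $c>0$ with $\xi[v]\ge c|v|^2$ on each of these $V_k$.

Let $w\in W_j$ and $\varepsilon>0$. Then $ww^*+\varepsilon e\in\Omega$, so it equals $\sum_kv_kv_k^*$, where the $v_k$ are the columns of an element of $T_+$. The element $ww^*$ has no entries in the columns $l\ge j$. Comparing the columns $l=r,r-1,\dots,j$ in turn gives $v_l=\sqrt\varepsilon\,e_l$ for these $l$. Hence
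$$\xi[w]+\varepsilon\sum_{k<j}\langle\xi,e_k\rangle=\sum_{k<j}\xi[v_k]\ge c\operatorname{Tr}\sum_{k<j}v_kv_k^*\ge c|w|^2 .$$
Let $\varepsilon\to0$.

*Step 2: integration along $W_j$.*

Let $X\subset X_{j-1}$ be Borel and $N$-invariant. By Step 1, each $\xi\in X$ has a unique $w(\xi)\in W_j$, depending continuously on $\xi$, such that
$$\xi[e_j+v]=c_j(\xi)+\xi[v-w(\xi)]\qquad(v\in W_j).$$
For $v,w\in W_j$ we have $(e+v)(e+w)=e+v+w$. Therefore $w(\xi\cdot(e+v))=w(\xi)-v$.

Let $Z$ be the set of $\xi\in X$ for which $w(\xi)$ lies in a fixed unit cube. Then $\int_{W_j}1_Z(\xi\cdot(e-v))\,dv=1$ on $X$. Tonelli's theorem, the invariance of $\tau$, and (3) give
$$
\begin{aligned}
\int_X\exp(-\langle\xi,h(a)\rangle)\,d\tau
&=\int_Z\int_{W_j}\exp\big(-\langle\xi,(e+v)\cdot h(a)\rangle\big)\,dv\,d\tau\\
&=a_j^{-m_j'/2}\int_Z\exp\Big(-a_jc_j(\xi)-\sum_{k\ne j}a_k\langle\xi,e_k\rangle\Big)\Gamma(\xi)\,d\tau,
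\end{aligned}\tag{6}
$$
where $\Gamma(\xi)=\int_{W_j}\exp(-\xi[v])\,dv$. When $W_j=0$, the measure $dv$ is a unit mass.

*Step 3: conclusion.*

Take $X=X_{j-1}\setminus X_j$, on which $c_j=0$. Then (6) is a power of $a_j$ times a function of the other variables, and it is at most $\psi(h(a))$. No power of $a_j$ lies in $L^Q(da_j/a_j)$. Thus (5) forces $\tau(X)=0$.

This holds for every $j$, so $\tau$ is carried by $X_r$. Now (6), with $X=X_r$, shows that $a_j^{m_j'/2}\psi(h(a))$ is positive and nonincreasing in $a_j$. Convergence of (5) near $a_j=0$ then forces $\sigma_j>m_j'/2$. ∎

## 5. Proof of Theorem 1(b)

Assume $u<q<\infty$ and that the criterion holds. By part (c), $\mathcal G\lesssim\mathcal C$. Put $\tilde s=s+(m'-m)/(2q)$. By (4),
$$\|f\|_{p,q,s}^q=C\iint\|f_{n\cdot h(a)}\|_p^q\,dn\ a^{q\tilde s}\,d^\times a. \tag{7}$$
For $\theta\ge q$, condition $(H_\theta)$ is our standing assumption. For $\theta<q$, it is equivalent to $\theta\tilde s\succ m'/2$. We must therefore prove two statements:

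- **(A)** If $p<q$, then $p\tilde s\succ m'/2$.
- **(B)** If $p\ge2$, $q>2$ and $u<p$, then $2\tilde s\succ m'/2$.

We use two auxiliary constructions. Implicit constants below do not depend on $L$ or $\varepsilon$.

*Følner sets.* Multiplying each $A_{jk}$ by $L^{k-j}$ defines an automorphism of $N$. Let $U_L$ be the image under it of the closed unit ball $U_1$ about the identity. Rescaling to $U_1$ shows that, for every nonempty compact $Y\subset N$,
$$|U_LY|/|U_L|\to1\qquad(L\to\infty). \tag{8}$$
In particular, $|U_Ln\,\triangle\,U_L|=o(|U_L|)$ for each $n\in N$.

*Holomorphic cutoffs.* Choose a basis $(\xi_l)$ of $F'$ inside $\Omega'$ and an integer $\ell>\dim_{\mathbb R}\mathcal N$. Put
$$\chi_\varepsilon(\zeta,\eta)=\prod_l(1-i\varepsilon\langle\xi_l,\eta\rangle)^{-\ell},\qquad P_\varepsilon=\{(\zeta,y)\in\mathcal N:\ |\zeta|^2,|y|\le1/\varepsilon\}.$$
Since $\langle\xi_l,\Phi(\zeta,\zeta)\rangle\gtrsim|\zeta|^2$, we have $|\chi_\varepsilon|\le1$ on $D$ and
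$$|\chi_\varepsilon([(\zeta,y),h])|\lesssim(1+\varepsilon|\zeta|^2+\varepsilon|y|)^{-\ell}. \tag{9}$$
Thus $\|(\chi_\varepsilon)_h\|_t\lesssim|P_\varepsilon|^{1/t}$ for $1\le t\le\infty$. Also $|\chi_\varepsilon([x,h])|\gtrsim1$ when $x\in P_\varepsilon$ and $|h|\le1/\varepsilon$.

We also use the following consequence of Hölder's inequality, for a nonnegative random variable $X$:
$$\mathbb EX^u\gtrsim1\ \text{ and }\ \mathbb EX^v\lesssim1\text{ for some fixed }v>u\quad\Longrightarrow\quad\mathbb EX^t\gtrsim1\text{ for each fixed }t>0. \tag{10}$$

### Proof of (A)

Write $U=U_L$. Choose a maximal family $n_1,\dots,n_H\in U$ such that the points $n_k\cdot e$ are at mutual distance at least $2$. The sets $n_k\{n:d_\Omega(n\cdot e,e)<2\}$ cover $U$, so $H\gtrsim|U|$.

Take $\varepsilon$ with $|n_k\cdot e|\le1/\varepsilon$ for all $k$. By (9), we can choose $y_1,\dots,y_H\in F$ so far apart that the functions $\chi^{(k)}(\zeta,\eta)=\chi_\varepsilon(\zeta,\eta-y_k)$ satisfy $\sum_k|\chi^{(k)}|^p\le2$ on $D$. Put
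$$o_k=[(0,y_k),n_k\cdot e],\qquad\mu=\sum_k\delta_{o_k}.$$

The balls $B(o_k,1)$ have disjoint images under $\rho$. By (F1), their indicators all have the same mixed norms. Hence $\mathcal G(\mu)\asymp H^{1-u/q}$. So there is $f\in A^{p,q}_s$ with
$$\|f\|_{p,q,s}^q=H,\qquad\sum_k|f(o_k)|^u\gtrsim H .$$
The inequality $\mathcal C\lesssim\mathcal G$, with $u$ replaced by $q$, gives $\sum_k|f(o_k)|^q\lesssim H$. By (10),
$$\sum_k|f(o_k)|^p\gtrsim H. \tag{11}$$

Every $\varphi\in A^{p,q}_s$ satisfies $|\varphi(o)|\lesssim\|\varphi_{e/2}\|_p$. This follows from (F5) and the submean inequality on a neighbourhood of $o$ where $\rho-e/2\in\Omega$. Transport this estimate to $o_k$ by (F1), and apply it to $f\chi^{(k)}$. Using (F5) again,
$$|f(o_k)|\lesssim\|(f\chi^{(k)})_h\|_p\qquad\text{whenever }h\in\Omega\text{ and }n_k\cdot e/2-h\in\Omega. \tag{12}$$

Fix $c_0>0$ such that $h\in\Omega$ and $\operatorname{Tr}h\le2rc_0$ imply $e/2-h\in\Omega$. For $a\in(0,c_0)^r$, let
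$$Y_a=\Big\{e+\sum_jw_j\in N:\ a_j|w_j|^2\le c_0\text{ for all }j\Big\},\qquad\text{so that}\quad|Y_a|\asymp a^{-m'/2}.$$
By (3), estimate (12) applies to $h=n\cdot h(a)$ whenever $n\in n_kY_a$. Therefore
$$\sum_k|f(o_k)|^p\,1_{n_kY_a}(n)\lesssim\|f_{n\cdot h(a)}\|_p^p .$$
Integrate over $UY_a$, and use (11) and Hölder's inequality with exponent $Q=q/p>1$. This gives
$$\int_N\|f_{n\cdot h(a)}\|_p^q\,dn\gtrsim\frac{(H|Y_a|)^Q}{|UY_a|^{Q-1}}\gtrsim H\,a^{-Qm'/2}\Big(\frac{|U|}{|UY_a|}\Big)^{Q-1}.$$
Insert this in (7), divide by $H$, and let $L\to\infty$. By (8) and Fatou's lemma,
$$\int_{(0,c_0)^r}a^{q\tilde s-Qm'/2}\,d^\times a<\infty .$$
This says that $p\tilde s\succ m'/2$. ∎

### Proof of (B)

We construct a function satisfying the hypotheses of Lemma 5, with $\sigma=2\tilde s$ and $Q=q/2>1$.

*Step 1: a test measure.* Let $L$ be large, $U=U_L$, and $V=U\cdot\overline B_\Omega(e,1)$. Every fixed power function is comparable to $1$ on $V$. By (4) and (8), $\nu_\Omega(V)\lesssim|U|$.

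The $1$-neighbourhood of $\{[0,n\cdot e]:n\in U\}$ lies in $\{[x,h]:x\in P',\,h\in V\}$ for some compact $P'\subset\mathcal N$. Choose $\varepsilon=\varepsilon(L)$ so small that $P_\varepsilon P'\subset P_{\varepsilon/4}$ and $|n\cdot e|\le1/\varepsilon$ for $n\in U$. Write $P=P_\varepsilon$.

Let $\mu$ be the image of $dx\,dn$ on $P\times U$ under $(x,n)\mapsto[x,n\cdot e]$. Then $M\mu([x,h])=0$ unless $x\in P_{\varepsilon/4}$ and $h\in V$. Since $u<\min(p,q)$, Fubini's theorem and Hölder's inequality give
$$|P||U|=\mu(D)\asymp\int M\mu\,d\nu_D\lesssim\mathcal G(\mu)\,|P|^{u/p}|U|^{u/q}.$$
Since $\mathcal G\lesssim\mathcal C$, there is $f\in A^{p,q}_s$ with
$$\|f\|_{p,q,s}=|P|^{1/p}|U|^{1/q},\qquad\int|f|^ud\mu\gtrsim\mu(D).$$

*Step 2: passage to $L^2$.* Put
$$G(a)=\frac1{|U|}\int_N\big(|P|^{-1/p}\|f_{n\cdot h(a)}\|_p\big)^q\,dn .$$
By (F5), $G$ is nonincreasing in $a$. Together with (7), this gives
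$$\int G(a)\,a^{q\tilde s}d^\times a\lesssim1,\qquad G(a)\lesssim a^{-q\tilde s}. \tag{13}$$
Let $v=\min(p,q)>u$. Hölder's inequality in $x$ and then in $n$ gives
$$\mu(D)^{-1}\int|f|^vd\mu\le G(\mathbf 1)^{v/q}\lesssim1.$$
By (10), $\int|f|^2d\mu\gtrsim\mu(D)$.

Define $\phi_L(h)=|P|^{-1}\|(f\chi_\varepsilon)_h\|_2^2$. Since $|\chi_\varepsilon|\gtrsim1$ on the support of $\mu$,
$$\frac1{|U|}\int_U\phi_L(n\cdot e)\,dn\gtrsim1. \tag{14}$$
Since $p\ge2$, Hölder's inequality gives $\phi_L(h)\lesssim|P|^{-2/p}\|f_h\|_p^2$. Thus $f\chi_\varepsilon\in A^{2,q}_s$, and
$$\frac1{|U|}\int_N\phi_L(n\cdot h(a))^Q\,dn\lesssim G(a). \tag{15}$$

We claim that $\phi_L\in\mathcal L$. For almost every $\zeta$, the holomorphic function $\eta\mapsto(f\chi_\varepsilon)(\zeta,\eta+i\Phi(\zeta,\zeta))$ is square integrable on every tube whose base is compact in $\Omega$. By the Paley–Wiener theorem for tubes [SW, Chapter III, §2], its Fourier transform at height $h$ has the form $\exp(-\langle\xi,h\rangle)\,k(\zeta,\xi)$. Plancherel's theorem and integration in $\zeta$ show that $\phi_L$ is the Laplace transform of a positive measure on $F'$. By (F5), $\phi_L$ is bounded on $e+\Omega$, so this measure is carried by $\overline{\Omega'}$.

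*Step 3: averaging.* Put
$$\psi_L(h)=\frac1{|U|}\int_U\phi_L(n\cdot h)\,dn .$$
This is the Laplace transform of a positive measure $\tau_L$ on $\overline{\Omega'}$. From (13)–(15) and Hölder's inequality we obtain, for $n'\in N$,
$$\psi_L(e)\gtrsim1,\qquad\psi_L(n'\cdot h(a))\lesssim a^{-2\tilde s},\qquad\int\big(a^{2\tilde s}\psi_L(h(a))\big)^Qd^\times a\lesssim1, \tag{16}$$
and
$$|\psi_L(n'\cdot h(a))-\psi_L(h(a))|\lesssim\Big(\frac{|Un'\,\triangle\,U|}{|U|}\Big)^{1-1/Q}a^{-2\tilde s}. \tag{17}$$

By (16), for each $h\in\Omega$ the measures $\exp(-\langle\xi,h/2\rangle)\,d\tau_L$ have uniformly bounded mass. Along a sequence $L\to\infty$, the $\tau_L$ therefore converge vaguely to a measure $\tau$. The function $\exp(-\langle\xi,h/2\rangle)$ vanishes at infinity on $\overline{\Omega'}$. Hence $\psi_L(h)\to\psi(h)$ for every $h\in\Omega$, where $\psi\in\mathcal L$ is the Laplace transform of $\tau$.

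By (16), $\psi\neq0$. By (17) and (8), $\psi$ is $N$-invariant. By (16) and Fatou's lemma, it satisfies (5) with $\sigma=2\tilde s$. Lemma 5 gives $2\tilde s\succ m'/2$. This proves (B) and completes the proof of Theorem 1. ∎

## 6. Proof of Corollary 2

**Part 1.** We have $A^p(v)=A^{p,p}_s$ with $ps=\alpha-d$. This space is nonzero exactly when $\alpha_j+1+m_j'/2>0$ for all $j$. Also $v(B(z,1))\asymp\Delta^{ps+\omega}(\rho(z))$, so the norm on the right of $(*)$ is comparable to $\mathcal G(\mu)$.

By Theorem 1, $(*)$ is equivalent to $(H_{\min(2,p)})$, which reads
$$\alpha_j+1+\frac{m_j'}2>\frac{m_j'}2\Big(\frac p2-1\Big)_+\qquad\text{for all }j.$$
For $p\ge2$ this is the stated inequality. For $p<2$, both inequalities follow from $A^p(v)\ne\{0\}$.

**Part 2.** Let $c$ be the Cayley transform onto the Siegel realization $D$, for which $m_j'=(j-1)a$. Let $v'$ be the measure of Part 1 with exponent $(\alpha,\dots,\alpha)$. Let $J_c$ be the complex Jacobian of $c$, and let $g_0$ be the genus. The transformation law of Bergman kernels gives
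$$\Delta^{\mathbf 1}(\rho(c(z)))=C\,\mathrm h(z,z)\,|J_c(z)|^{2/g_0}.$$
Thus $c^*v'=|\Psi|^pv$, where $\Psi$ is a constant multiple of a holomorphic power of $J_c$. Both $\Delta^{\mathbf 1}\circ\rho$ and $\mathrm h(z,z)$ vary by bounded factors on Bergman balls of radius $1$, so $|\Psi|$ does too.

The map $f\mapsto\Psi\cdot(f\circ c)$ is an isometry of $A^p(v')$ onto $A^p(v)$. It identifies the embedding for $\mu$ with the embedding for $\mu'=c_*(|\Psi|^u\mu)$. Finally,
$$\frac{\mu'(B(c(z),1))}{v'(B(c(z),1))}\asymp|\Psi(z)|^{u-p}\,\frac{\mu(B(z,1))}{v(B(z,1))}.$$
Raising this to the power $p/(p-u)$ and using $c^*v'=|\Psi|^pv$ shows that the two integrability conditions agree. Now apply Part 1. ∎
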